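# A Dimension-Free Classification of Partial-Monitoring Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a partial-monitoring game a learner repeatedly picks an action, pays a hidden loss and sees only a signal. The known classification of finite games gives the exponent of the horizon $T$ in the minimax regret, but its constants depend on the game in an uncontrolled way. We give a classification with universal constants. To each game with $N$ actions, arbitrary outcomes and arbitrary signals we attach a one-round geometric quantity. For every $\alpha\in[1/2,1)$, it determines the best constant in a regret bound of order $T^\alpha$ to within a factor $O(\log N)$. It follows that the adversarial regret $R_T$ and the stochastic regret $S_T$ of every game satisfy
$$R_T\le O(\log N)\,\max_{t\le T}\sqrt{T/t}\;S_t .$$
The square root cannot be weakened: there are games with $S_T$ and $\log N$ polylogarithmic in $T$ and $R_T=\Omega(\sqrt T)$. For fixed $N$ we determine the regret up to a constant factor at every horizon, and we identify all growth rates that can occur.

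## 1. Introduction

Partial monitoring models repeated decisions in which what the learner observes is separated from what it pays. Prediction with expert advice, bandits, feedback graphs, apple tasting and dynamic pricing are all instances. In each round the learner selects an action and an opponent selects an outcome. The pair determines a loss, which stays hidden, and a signal, which the learner sees. The learner is judged by its regret against the best fixed action.

Antos, Bartók, Pál and Szepesvári [1] set the goal of finding, for each game, its minimax regret and an algorithm that attains it. Their paper and its successors determine the exponent of $T$ for every finite game. For a large game, however, the exponent is only part of the answer. A bandit with $N$ arms and binary losses already has $2^N$ outcomes, and a discretized pricing problem grows with the horizon. We therefore look for bounds that match however large the game is.

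### 1.1 Previous Results

Piccolboni and Schindelhauer [2] identified the finite games with sublinear regret. Cesa-Bianchi, Lugosi and Stoltz [3] showed that their regret is $O(T^{2/3})$. The four classes $0$, $\sqrt T$, $T^{2/3}$ and $T$ were established for non-degenerate games with two outcomes in [1], and for all finite games in [4, 5, 6]. For non-degenerate easy games with $m$ signals per action, the best bound we know of is $O(mN^{3/2}\sqrt{T\log N})$ [6, 7]. The factor $mN^{3/2}$ persists in recent contextual work [8].

Two general theories have since appeared. The first is based on the information ratio [9, 10]. Lattimore [11] proved that a version of this ratio determines $\limsup_T \log R_T/\log T$ for every game with finitely many actions, and that stochastic opponents attain this exponent. His argument loses factors polynomial in $N$, and the theorem ignores subpolynomial factors in $T$.

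The second is based on the decision-estimation coefficient [12, 13, 14]. It handles large action sets, but its regret lower bounds in these papers require observed losses. For observed losses and convex model classes, Chen et al. [15] match upper and lower bounds under a regularity condition, up to logarithmic factors that include a log-covering number. Chen and Rakhlin [16] extend this approach to constrained adversaries. For hidden losses and general model classes, Foster et al. [17] show that gaps between such bounds are unavoidable.

Lattimore [11] asked for a result with the strengths of both theories: hidden losses, an adversarial opponent, lower bounds on expected regret, and large action sets.

### 1.2 Our Results

We prove such a result. We define a *modulus* $\rho(t)$ of the game and show the following.

1. For rates $\sqrt T$ and above, $\rho$ determines the best regret bound up to a factor $O(\log N)$. The factor does not depend on the outcomes, the signals, the losses or the horizon. Hence every such bound against stochastic opponents transfers to adversarial ones.
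2. Below $\sqrt T$ the transfer fails by a polynomial factor.
3. At every horizon $R_T=\Theta(T\rho(T))$, with constants that depend only on $N$. This removes the subpolynomial slack from [11] for standard regret and yields the complete list of growth rates.

The transfer extends to non-oblivious opponents. As an application, we reduce the factor $N^{3/2}$ for easy games to $N$, up to logarithms.

The algorithm is exploration by optimization [7, 10], and we claim no novelty for it. The new tools are Lemmas 12 and 16. Both use the linearity of the loss in the outcome distribution as a substitute for observing the loss.

## 2. Basic Definitions and Notations

A *game* has action set $[N]=\{1,\dots,N\}$, an arbitrary outcome set $\mathcal O$, and a bounded loss function $\ell(a,o)$. Each pair $(a,o)$ has a finitely supported signal distribution $P_{a,o}$. The games of [1] are those with $\mathcal O$ finite and deterministic signals. Throughout,
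$$L=\max\{2,\ln N\}.$$

Let $\mathcal P$ be the set of mixed actions and $\mathcal X$ the set of finitely supported distributions on $\mathcal O$. Extend $\ell(p,x)$ and $P_{a,x}$ linearly. Define the optimal loss and the *gap* by
$$\ell^*(x)=\min_a\ell(a,x),\qquad \Delta(p,x)=\ell(p,x)-\ell^*(x).$$

In round $t$ the learner draws an action $I_t$, based on its past actions and signals, and observes $\sigma_t\sim P_{I_t,o_t}$. The *minimax regret* and the *stochastic minimax regret* are
$$R_T=\inf\sup_{o_1,\dots,o_T}\Big(\mathbb E\sum_{t=1}^T\ell(I_t,o_t)-\min_a\sum_{t=1}^T\ell(a,o_t)\Big),\qquad S_T=\inf\sup_{x\in\mathcal X}\ \mathbb E_x\sum_{t=1}^T\Delta(I_t,x).$$
The infima are over strategies, and under $\mathbb E_x$ the outcomes are i.i.d. with law $x$. The sequence $S_T$ is nondecreasing, and $S_T\le\min\{R_T,\,TS_1\}$. The *square-root envelopes* are
$$\bar R_T=\max_{t\in[T]}\sqrt{T/t}\,R_t,\qquad \bar S_T=\max_{t\in[T]}\sqrt{T/t}\,S_t .$$
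Thus $\bar R_T=R_T$ whenever $R_t/\sqrt t$ is nondecreasing.

We measure information by the squared Hellinger distance:
$$h_a(x,y)=1-\sum_\sigma\sqrt{P_{a,x}(\sigma)P_{a,y}(\sigma)},\qquad h_q=\sum_aq_ah_a .$$
The function $h_q$ is jointly convex with values in $[0,1]$, and $\sqrt{h_q}$ satisfies the triangle inequality. By Cauchy–Schwarz,
$$\|P_{a,x}-P_{a,y}\|_1\le\sqrt{8h_a(x,y)}.\tag{1}$$

A *prior* $\mu$ is a finite list of points $x_i\in\mathcal X$ with probabilities $\mu_i$. Let $y=\sum_i\mu_ix_i$ be its mean, and put $J(\mu)=\ell^*(y)-\sum_i\mu_i\ell^*(x_i)$. Linearity of the loss gives
$$\sum_i\mu_i\Delta(p,x_i)=J(\mu)+\Delta(p,y).\tag{2}$$
So $J(\mu)$ is the least expected gap under $\mu$. The *radius* of a set $B\subseteq\mathcal X$ is
$$V(B)=\min_{b\in\mathcal P}\sup_{x\in B}\Delta(b,x)=\sup_{\mu\text{ on }B}J(\mu),\tag{3}$$
where the second equality is the minimax theorem.

## 3. Characterization of Games

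**Definition 1 (Modulus).** For real $t\ge1$, let $B_t(q,y)=\{x\in\mathcal X:h_q(x,y)\le1/t\}$. Define
$$\rho(t)=\sup_{y\in\mathcal X}\ \inf_{q\in\mathcal P}\ \max\big\{\Delta(q,y),\ V(B_t(q,y))\big\},\qquad \Lambda_T=\sup_{1\le t\le T}\sqrt{tT}\,\rho(t).$$

Suppose the learner believes that the outcomes follow $y$. It looks for a test $q$ that is cheap if the belief is right. The distributions that survive $t$ rounds of the test should share a nearly optimal mixed action. The modulus is the best accuracy at which both requirements can be met.

This is a quantitative form of the separation condition of [1]. It also resembles the constrained coefficient of [14], but here the test is charged only at $y$. The function $\rho$ is nonincreasing, and $\rho(1)=V(\mathcal X)=S_1$.

**Theorem 2 (Classification).** *Every game satisfies the following.*

*(a) For every $T$,*
$$\Lambda_T/4800\ \le\ \bar S_T\ \le\ \bar R_T\ \le\ 31L\,\Lambda_T .$$

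*(b) Let $\alpha\in[1/2,1)$, $s=\max\{2\alpha-1,1/L\}$ and $A_\alpha=\sup_{t\ge1}t^{1-\alpha}\rho(t)$. Then*
$$\frac{A_\alpha}{4800}\ \le\ \sup_T\frac{S_T}{T^\alpha}\ \le\ \sup_T\frac{R_T}{T^\alpha}\ \le\ 31\,(L/s)^{1-\alpha}A_\alpha .$$

*(c) For every $T$,*
$$T\rho(T)/4800\ \le\ S_T\ \le\ R_T\ \le\ 1054\,LN^{5/2}\,T\rho(T).$$

The numerical constants are not optimized. All the lower bounds follow from Theorem 15 in Section 6. The upper bounds in (a) and (b) follow from Theorem 11 in Section 5. For (a), apply that theorem at each horizon $t\le T$ with $\alpha=1/2$ and $A=\Lambda_T/\sqrt T$. The upper bound in (c) follows from (a) and the next lemma, which is proved in the Appendix.

**Lemma 3.** *For $1\le t\le T$, we have $\rho(t)\le34N^{5/2}\sqrt{T/t}\,\rho(T)$.*

Part (a) and the bound $S_t\le\min\{tS_1,S_T\}\le\sqrt{tS_1S_T}$ give a statement that does not mention $\rho$.

**Corollary 4 (Transfer).** *There is a universal constant $C$ such that, for every game and horizon,*
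$$R_T\le CL\max_{t\in[T]}\sqrt{T/t}\,S_t\le CL\sqrt{TS_1S_T}.$$

The next theorem, proved in Section 7, shows that these inequalities can be tight up to logarithms.

**Theorem 5 (Separation).** *There is a universal constant $C$ with the following property. For every integer $T\ge16$ and every $\kappa\in[1,T]$, some game with finitely many outcomes has*
$$\ln N\le C\ln^3T,\qquad S_1\le1,\qquad S_T\le C\kappa\ln^3T,\qquad R_T\ge\sqrt{\kappa T}/128 .$$
*For $\kappa=1$ its signals are deterministic.*

With $\kappa=1$, this shows that $\sqrt{T/t}$ in Corollary 4 cannot be replaced by a smaller power of $T/t$, even if $L$ is replaced by a polynomial in $L$. Likewise, the factor in (c) cannot be polylogarithmic in $N$.

**Corollary 6 (Growth rates).** *Up to constant factors, the functions $T\mapsto R_T$ are exactly the zero function and the positive functions $f$ for which $f(T)/\sqrt T$ is nondecreasing and $f(T)/T$ is nonincreasing.*

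*Proof.* By (c) and Lemma 3, $R_T=\Theta(\Lambda_T)$. The ratio $\Lambda_T/\sqrt T$ is nondecreasing by definition. Since $\rho$ is nonincreasing,
$$\Lambda_T/T=\sup_{t\ge1}\min\{1,\sqrt{t/T}\}\,\rho(t),$$
which is nonincreasing in $T$. Example 10 realizes every such $f$. ∎

## 4. Examples

**Example 7 (Full information).** Suppose the losses lie in $[0,1]$ and every action reveals the outcome. Use an action optimal at $y$ both as $q$ and as $b$. Then (1) gives $\rho(t)\le\sqrt{8/t}$. The regret can be of order $\sqrt{T\ln N}$ [18, Chapter 3], so the factor $L$ in Theorem 2(a) cannot be reduced below order $\sqrt L$.

**Example 8 (Label efficient prediction).** In the three-action game of [1, 3], only a costly action reveals the binary outcome. Giving it weight $\varepsilon$ costs $\Theta(\varepsilon)$. It leaves a set of radius $O(\min\{1,(\varepsilon t)^{-1/2}\})$, and this order is attained at the uniform $y$. Hence $\rho(t)=\Theta(t^{-1/3})$ and $R_T=\Theta(T^{2/3})$.

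The next example uses inverse gap weighting [19]. Given $y$ and $\delta>0$, put mass $\min\{1,\delta/\Delta(a,y)\}/N$ on each action $a$, with $\delta/0=\infty$. Add the remaining mass to an action optimal at $y$. The resulting $q$ satisfies
$$\Delta(q,y)\le\delta,\qquad q_a\ge\frac1N\min\Big\{1,\frac{\delta}{\Delta(a,y)}\Big\}.\tag{4}$$

**Example 9 (Easy games).** Consider a finite game with losses in $[0,1]$, no duplicate actions, and at most $m$ deterministic signals per action. The *cell* of $a$ is $\{x:\Delta(a,x)=0\}$. An action is *Pareto* if its cell is full-dimensional. Two Pareto actions are *neighbors* if their cells share a facet.

Suppose the loss difference of any neighbors $a,b$ can be written as $w(\sigma_a)+w'(\sigma_b)$, where $\sigma_a,\sigma_b$ are their signals. For non-degenerate games this is local observability. We claim that $\rho(t)\le12mN/\sqrt t$, and hence
$$R_T=O(mNL\sqrt T).$$

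First, we may assume $|w|,|w'|\le2m$. Form the bipartite graph on the signals of $a$ and $b$, with one edge per outcome. In each component, shift $w$ and $w'$ by opposite constants so that one value vanishes. Along an edge, absolute values differ by at most $1$.

Fix $y$ and a Pareto action $a_0$ optimal at $y$. Every Pareto action $a$ is joined to $a_0$ by a simple path of neighbors along which $\Delta(\cdot,y)$ does not increase (cf. [6]). To see this, follow a generic segment from the cell of $a$ to a point $y'$ interior to the cell of $a_0$. The actions encountered have decreasing losses at $y'$. Now let $y'\to y$ along a subsequence on which the path is constant.

Take $q$ from (4) with $\delta=12mN/\sqrt t$, and put $g=\Delta(a,y)$. The difference $\ell(a,\cdot)-\ell(a_0,\cdot)$ is a sum of functions of the signals on the path, each bounded by $4m$. By (1) and Cauchy–Schwarz, its change between $y$ and any $x\in B_t(q,y)$ is at most
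$$4m\sum_{c\text{ on the path}}\sqrt{8h_c(x,y)}\ \le\ 12m\Big(\frac1t\sum_{c\text{ on the path}}\frac1{q_c}\Big)^{1/2}\le\ \delta\sqrt{\max\{1,g/\delta\}}\ \le\ \delta+g .$$
So $\ell(a_0,x)-\ell(a,x)\le\delta$. The Pareto cells cover $\mathcal X$, and therefore $\Delta(a_0,x)\le\delta$, as claimed.

**Example 10 (Every admissible rate).** Let $f$ be positive and as in Corollary 6. Powers of $T$ were realized up to subpolynomial factors in [11].

Take actions $a=\pm1$ and outcomes $(n,\xi)\in\mathbb N\times\{\pm1\}$, with loss $a\xi f(n)/n$. Both actions reveal $n$ and a random sign $\zeta$ with mean $\xi/\sqrt n$.

Fix an integer $t$. The contribution of $n\le t$ to $\ell(1,x)$ is the expectation of $\zeta\,\mathbb I\{n\le t\}f(n)/\sqrt n$, a function of the signal bounded by $f(t)/\sqrt t$. The remaining contribution is at most $f(t)/t$ in absolute value. By (1), $|\ell(1,x)-\ell(1,y)|\le5f(t)/t$ on $B_t(q,y)$. Hence $\rho(t)\le10f(t)/t$.

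If $y$ is uniform on the two outcomes $(t,\pm1)$, both point masses lie in $B_t(q,y)$. Hence $\rho(t)\ge f(t)/t$. Theorem 2(c) now gives $R_T=\Theta(f(T))$.

## 5. Upper Bound

### 5.1 The algorithm

Assume for now that $\mathcal O$ is finite. The inputs are $T$, $\alpha\in[1/2,1)$ and $A>0$. Set
$$\lambda=\frac1{1-\alpha},\quad \beta=1-\frac1L,\quad s=\max\Big\{2\alpha-1,\frac1L\Big\},\quad z=\Big(\frac L{sT}\Big)^{1/\lambda},\quad \gamma=\frac{15AzT}{L}.$$
We use the Tsallis entropy with exponent close to one, a choice made for feedback graphs in [20], together with its conjugate:
$$\Phi(\nu)=L\Big(\sum_i\nu_i^\beta-1\Big),\qquad U(r)=\max_{\nu\in\mathcal P}\big(\langle\nu,r\rangle+\gamma\Phi(\nu)\big).$$
Note that $0\le\Phi\le(e-1)L$ and $U(r)\ge\max_ir_i$.

The algorithm keeps a vector $r\in\mathbb R^N$ of estimated regrets, initially zero. A *move* is a finitely supported distribution over pairs $(a,g)$, where $a$ is an action and $g$ maps signals to $\mathbb R^N$. In each round the algorithm does the following.

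1. Find a move such that, for every comparator $i\in[N]$ and every outcome $o$, with $\sigma\sim P_{a,o}$,
$$\mathbb E\big[\ell(a,o)-\ell(i,o)-g_i(\sigma)+U(r+g(\sigma))-U(r)\big]\le5Az.\tag{5}$$
2. Draw $(a,g)$ from the move, play $a$ and observe $\sigma$.
3. Replace $r$ by $r+g(\sigma)$.

By Jensen's inequality, one function $g^a$ per action suffices. If $p$ is the law of $a$, step 1 is then a convex feasibility problem in the variables $p_a$ and $p_ag^a$.

### 5.2 Proof of the upper bound

**Theorem 11.** *Let $\alpha\in[1/2,1)$ and $s=\max\{2\alpha-1,1/L\}$. If $\rho(t)\le At^{\alpha-1}$ for all $t\in[1,T]$, then*
$$R_T\le31A\,T^\alpha(L/s)^{1-\alpha}.$$

The main step shows that, under any prior, a large expected gap can be exchanged for information.

**Lemma 12 (Exploration).** *Let $\lambda\ge2$, and let $\beta,s\in(0,1]$ satisfy $\beta(1+s)\le\lambda-1$. Suppose $\rho(t)<At^{-1/\lambda}$ on $[1,T]$. Let $z\ge T^{-1/\lambda}$ and $\gamma=15Az^{1-\lambda}/s$. Then, for every prior $\mu$ with mean $y$, some $p\in\mathcal P$ satisfies*
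$$\sum_i\mu_i\Delta(p,x_i)-2\gamma\sum_i\mu_i^\beta\,h_p(x_i,y)\le4Az.$$

*Proof.* Write $J=J(\mu)$, and let $a_0$ be optimal at $y$. If $J\le4Az$, then $p=a_0$ works by (2). Assume $J>4Az$.

Put $\delta_j=A2^{-j}$ and $t_j=2^{\lambda j}$. Let $k$ be the least index with $\delta_k\le J/2$. Since $J\le\rho(1)<A$, we have $k\ge1$ and $\delta_k>J/4>Az$. In particular $t_k<z^{-\lambda}\le T$. So for $0\le j\le k$ there are $q_j,b_j\in\mathcal P$ with
$$\Delta(q_j,y)\le\delta_j,\qquad \Delta(b_j,x)\le\delta_j\ \text{ for all }x\in B_{t_j}(q_j,y).$$

Let $\eta_j(x)=t_jh_{q_j}(x,y)$ if this number exceeds $1$, and $\eta_j(x)=0$ otherwise. We claim that, for every $x\in\mathcal X$,
$$\Delta(b_j,x)\le\delta_j+3\sum_{l=1}^j\delta_l\,\eta_l(x).\tag{6}$$
This is immediate when $\eta_j(x)=0$, which covers $j=0$.

Otherwise put $\theta=\eta_j(x)>1$ and $x'=y+(x-y)/\theta$. By convexity, $x'\in B_{t_j}(q_j,y)$. The affine function $f=\ell(b_j,\cdot)-\ell(b_{j-1},\cdot)$ satisfies $f(x')\le\delta_j$ and $f(y)\ge-\delta_{j-1}=-2\delta_j$. Extrapolating to $x$ gives
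$$f(x)=\theta f(x')-(\theta-1)f(y)\le3\theta\delta_j-\delta_{j-1}.$$
Since $\Delta(b_j,x)=\Delta(b_{j-1},x)+f(x)$, the claim follows by induction.

Let $m_j=\sum_i\mu_i\eta_j(x_i)$ and $u_j=\delta_k/\delta_j=2^{j-k}$. Averaging (6) at $j=k$ yields
$$2\delta_k\le J\le\delta_k+3\sum_{j=1}^k\delta_jm_j,$$
so $\sum_{j=1}^km_j/u_j\ge1/3$. On the other hand, $\sum_{j=1}^ku_j^s<(1-2^{-s})^{-1}\le2/s$. Hence some $j$ has $m_j\ge(s/6)u_j^{1+s}$. Fix this $j$.

Every $i$ with $\eta_j(x_i)>0$ has $\eta_j(x_i)>1$, and so $\mu_i\le m_j$. Therefore
$$\sum_i\mu_i^\beta\eta_j(x_i)\ \ge\ m_j^{\beta-1}\sum_i\mu_i\eta_j(x_i)\ =\ m_j^\beta\ \ge\ \frac s6\,u_j^{\lambda-1}.$$

Take $p=(1-u_j)a_0+u_jq_j$. By (2), its expected gap is at most $J+\delta_k<5\delta_k$. Its information term satisfies
$$2\gamma\sum_i\mu_i^\beta h_p(x_i,y)\ \ge\ 2\gamma\,\frac s6\,\frac{u_j^\lambda}{t_j}\ =\ 5Az^{1-\lambda}\Big(\frac{\delta_k}A\Big)^\lambda\ \ge\ 5\delta_k,$$
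where the last step uses $\delta_k>Az$. So the left side of the lemma is nonpositive. ∎

*Proof of Theorem 11.* By increasing $A$ and passing to the limit, we may assume that the hypothesis is strict. The parameters of Section 5.1 satisfy the conditions of Lemma 12. Indeed, if $s=1/L$ then $\beta(1+s)\le1\le\lambda-1$. If $s=2\alpha-1$ then $1+s=2\alpha\le\alpha/(1-\alpha)=\lambda-1$.

*Step 1 of the algorithm is feasible.* The left side of (5) is linear in the move, and there are finitely many pairs $(i,o)$. By the minimax theorem, it suffices to bound its average under an arbitrary distribution on these pairs by $4Az+\varepsilon$, for every $\varepsilon>0$.

Fix such a distribution. Let $\mu$ be the law of $i$, let $x_i$ be the conditional law of $o$, and let $y=\sum_i\mu_ix_i$. Draw $a$ from the mixed action $p$ of Lemma 12. After $(a,\sigma)$ is observed, the posterior of $i$ is
$$\mu_i'=\mu_i\,P_{a,x_i}(\sigma)/P_{a,y}(\sigma).$$
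By convex duality, $\inf_{r'}(U(r')-\langle\mu',r'\rangle)=\gamma\Phi(\mu')$. Choose $g^a(\sigma)$ so that $r+g^a(\sigma)$ attains this infimum within $\varepsilon$.

We have $\mathbb E\mu'=\mu$, $U(r)\ge\langle\mu,r\rangle+\gamma\Phi(\mu)$ and $\ell(i,x_i)\ge\ell^*(x_i)$. So the average of the left side of (5) is at most
$$\sum_i\mu_i\Delta(p,x_i)-\gamma\big(\Phi(\mu)-\mathbb E\Phi(\mu')\big)+\varepsilon.\tag{7}$$
Since $\beta\in[1/2,1)$, the weighted AM–GM inequality gives $u^\beta v^{1-\beta}\le(2\beta-1)u+2(1-\beta)\sqrt{uv}$. It follows that
$$\Phi(\mu)-\mathbb E\Phi(\mu')=L\sum_{i,a}\mu_i^\beta p_a\Big(1-\sum_\sigma P_{a,x_i}(\sigma)^\beta P_{a,y}(\sigma)^{1-\beta}\Big)\ge2\sum_i\mu_i^\beta h_p(x_i,y).$$
By Lemma 12, (7) is at most $4Az+\varepsilon$.

*The regret.* Fix an outcome sequence and a comparator $i$, and sum (5) over the rounds. With $r$ the final state, the expected regret against $i$ is at most
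$$5AzT+\mathbb E[r_i-U(r)]+U(0)\ \le\ 5AzT+\gamma(e-1)L\ \le\ 31AzT.$$
This is the claimed bound.

*Infinite outcome sets.* Every randomized strategy is equivalent to a map from histories to $\mathcal P$. These maps form a compact set in the product topology. The regret on a fixed outcome sequence is a continuous function of finitely many coordinates.

Any finite family of sequences uses finitely many outcomes, so some strategy meets the bound on the whole family. By the finite intersection property, one strategy meets it on all sequences. ∎

**Remark.** For finite games the algorithm does not need to know $\Lambda_T$. Suppose $S_1>0$, since otherwise one action is always optimal. Take $\alpha=1/2$ and start with $A=S_1$, which is the value of a matrix game. Whenever step 1 is infeasible, double $A$ and restart. No restart occurs once $A>\Lambda_T/\sqrt T$, so the total regret is at most $124L\Lambda_T$.

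### 5.3 Two extensions

A *non-oblivious* opponent may choose $o_t$ using the past actions and signals. The regret is then the expected difference between the learner's loss and that of the best action on the realized sequence.

**Theorem 13.** *Under the hypothesis of Theorem 11 with $\alpha>1/2$, some strategy has expected regret at most $185A\,T^\alpha(L/(2\alpha-1))^{1-\alpha}$ against every non-oblivious opponent.*

*Proof.* We use a variant of the algorithm of [13]. Take $\beta=1$ and $s=2\alpha-1$, and define $z,\gamma$ by the formulas of Section 5.1.

The state is a strictly positive $\nu\in\mathcal P$, initially uniform. A move now draws an action $a$ and a map $\sigma\mapsto\nu'(\sigma)$ that gives the next state. Condition (5) is replaced by
$$\mathbb E\Big[\ell(a,o)-\ell(i,o)+8\gamma\Big(\sqrt{\nu_i/\nu_i'(\sigma)}-1\Big)\Big]\le5Az.\tag{8}$$

For feasibility, fix $\mu$, $x_i$, $y$ and $p$ as before, with $x_i$ arbitrary when $\mu_i=0$. Put $w=\sum_i\nu_ix_i$ and
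$$\nu_i'(\sigma)=\nu_i\big(\varepsilon+(1-\varepsilon)P_{a,x_i}(\sigma)/P_{a,w}(\sigma)\big),$$
with $\nu'=\nu$ when the denominator vanishes. As $\varepsilon\to0$, the average of the left side of (8) is at most
$$\sum_i\mu_i\Delta(p,x_i)-8\gamma\sum_i\mu_ih_p(x_i,w)+o(1).$$
The triangle inequality and convexity give $\sum_i\mu_ih_p(x_i,y)\le4\sum_i\mu_ih_p(x_i,w)$. So Lemma 12 shows that (8) is feasible.

Let $p_t$ be the conditional law of $I_t$. Define
$$Y_{t,i}=\frac{\ell(p_t,o_t)-\ell(i,o_t)-5Az}{8\gamma},\qquad W_{t,i}=\sqrt{\nu_{t,i}/\nu_{t+1,i}}.$$
Given the past and $o_t$, (8) implies $\mathbb EW_{t,i}\le1-Y_{t,i}\le e^{-Y_{t,i}}$. Hence $\mathbb E\prod_tW_{t,i}e^{Y_{t,i}}\le1$.

Since $\prod_tW_{t,i}\ge N^{-1/2}$, summing over $i$ gives $\mathbb E\exp(\max_i\sum_tY_{t,i})\le N^{3/2}$. By Jensen's inequality, the expected regret is at most $5AzT+12\gamma\ln N\le185AzT$.

A deterministic opponent can reach only finitely many histories, so the compactness argument again covers infinite $\mathcal O$. ∎

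Choosing $2\alpha-1=1/\ln(e^2T)$ gives regret $O(\sqrt{L\ln(e^2T)}\,\Lambda_T)$ in every game, even against non-oblivious opponents.

When there are few signals, the dependence on $N$ can be removed entirely, at a cost in the exponent. The idea of sampling a small set of comparators is related to the fractional covering number of [15].

**Corollary 14.** *Suppose each action has at most $m\ge2$ possible signals, and $S_t\le At^\alpha$ for all $t$, where $A>0$ and $\alpha\in(1/2,1)$. Then $R_T\le C_\alpha A(\ln m)^{1-\alpha}T^{(1+\alpha)/2}$, where $C_\alpha$ depends only on $\alpha$.*

*Proof.* Let $n=\lceil\sqrt T\rceil$, and take an $n$-round strategy with stochastic regret at most $2An^\alpha$. It is a mixture of deterministic strategies, each of which uses fewer than $m^n$ actions. Draw one of them and let $\mathcal C$ be its action set.

For every $x$ we have $\mathbb E\min_{a\in\mathcal C}\Delta(a,x)\le2An^{\alpha-1}$. Apply this to the empirical distribution of the outcome sequence. Restricting the comparators to $\mathcal C$ then costs at most $2ATn^{\alpha-1}$.

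In the proof of Theorem 11, $N$ enters only as the number of comparators. We may therefore use $L=\max\{2,n\ln m\}$ against $\mathcal C$. Theorem 15 below supplies $\rho(t)\le4800At^{\alpha-1}$. Adding the two costs proves the bound. ∎

## 6. Lower Bound for All Games

**Theorem 15.** *For every game and every real $t\ge1$, we have $t\rho(t)\le4800\,S_{\lfloor t\rfloor}$.*

A change of measure yields a random mixed action that is good for each nearby $x$ with constant probability, as in the quantile bounds of [15]. With hidden losses, the remaining probability can carry very large gaps, so averaging does not produce a good mixed action. The following lemma produces one with no dependence on the dimension.

**Lemma 16 (Majority).** *Let $B\subseteq\mathcal X$ be convex, and let $\hat b$ be a random mixed action with finitely many values. Suppose that $\Pr[\Delta(\hat b,x)\le\delta]>1/2$ for every $x\in B$. Then $V(B)\le3\delta$.*

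*Proof.* Write $V=V(B)$, which is finite, and assume $V\ge\delta$. Two events of probability above $1/2$ intersect. So any two points of $B$ share a mixed action with gap at most $\delta$, and every two-point prior on $B$ has $J\le\delta$.

Let $\mu$ be a prior on $B$. By averaging, some value $b$ of $\hat b$ is such that $G=\{x:\Delta(b,x)\le\delta\}$ has mass $\theta>1/2$. If $\theta=1$, then $J(\mu)\le\delta$.

Otherwise, let $\mu'$ and $\mu''$ be $\mu$ conditioned on $G$ and on its complement. Their means lie in $B$ by convexity. Let $\nu$ be the prior on these two means with weights $\theta$ and $1-\theta$. The definition of $J$ gives
$$J(\mu)=\theta J(\mu')+(1-\theta)J(\mu'')+J(\nu)\ \le\ \theta\delta+(1-\theta)V+\delta.$$
In both cases $J(\mu)\le(V+3\delta)/2$. Taking the supremum in (3) gives $V\le3\delta$. ∎

*Proof of Theorem 15.* If $t<40$, then $t\rho(t)\le40\rho(1)=40S_1$. Otherwise let $n=\lfloor t/40\rfloor\ge t/80$. Take $S>S_n$ and an $n$-round strategy with stochastic regret at most $S$ for every $x$.

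Fix $y$. Let $\hat b$ be the empirical distribution of the $n$ actions, and put $q=\mathbb E_y\hat b$. Then $\Delta(q,y)\le S/n$.

Fix $x\in B_t(q,y)$. Under $\Pr_y$, define
$$W_k=\sqrt{P_{I_k,x}(\sigma_k)/P_{I_k,y}(\sigma_k)},\qquad Z_k=W_1\cdots W_k,\qquad Z_0=1.$$
Given the past and $I_k$, we have $\mathbb EW_k=1-h$ and $\mathbb EW_k^2\le1$, where $h=h_{I_k}(x,y)$.

Let $\varphi(v)=(1-v)_+^2$. For $v\in[0,1]$,
$$\mathbb E\varphi(vW_k)\le\mathbb E(1-vW_k)^2\le\varphi(v)+2h.$$
The bound $\mathbb E\varphi(vW_k)\le\varphi(v)+2h$ also holds for $v>1$, because then $\varphi(vW_k)\le\varphi(W_k)$. Summing over the rounds gives
$$\mathbb E_y\varphi(Z_n)\le2n\,h_q(x,y)\le1/20.$$
Hence $\Pr_y[Z_n\le1/2]\le1/5$.

Let $E$ be the event $\Delta(\hat b,x)>20S/n$. Markov's inequality gives $\Pr_x[E]\le1/20$. Since $Z_n^2$ is the likelihood ratio of the history,
$$\Pr\nolimits_y[E]\le\tfrac15+4\,\mathbb E_y[Z_n^2\,\mathbb I_E]\le\tfrac15+4\Pr\nolimits_x[E]\le\tfrac25 .$$

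This holds for every $x$ in the convex set $B_t(q,y)$. Lemma 16, applied to the law of $\hat b$ under $y$, gives $V(B_t(q,y))\le60S/n$. Letting $S\downarrow S_n$, we obtain $\rho(t)\le60S_n/n\le4800S_{\lfloor t\rfloor}/t$. ∎

## 7. Lower Bound Below the Square Root

We now prove Theorem 5. In the game below, the learner can profit by betting on a hidden label, but must first discover the label through paid queries. For i.i.d. outcomes it suffices to query when a public context sets a record. An adversary can make every context a record.

**The game.** Let $n=\lceil\log_2(T+1)\rceil$ and $K=n(n+2)$. A *label* is an element $\theta$ of $\Theta=[T]\times[8K]$, and $\tau(\theta)$ denotes its first coordinate. An outcome is a pair $(c,\theta)$, where $c\in[T]$ is the *context*, and either $\theta=0$ or $\theta$ is a label with $\tau(\theta)\le c$.

An action consists of:

- a threshold $k\in[T+1]$;
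- a list $E\subseteq\Theta$ with $|E|\le K$;
- a stake $v_{\theta'}\in\{0,1/T,\dots,1\}$ for each $\theta'\in E$.

A round with $c\ge k$ is called a *query*. The loss is
$$\mathbb I\{c\ge k\}+\sum_{\theta'\in E}\Big((v_{\theta'}^2+4v_{\theta'})\,\mathbb I\{c\ge\tau(\theta')\}-6v_{\theta'}\,\mathbb I\{\theta=\theta'\}\Big).$$
With probability $1-1/\kappa$ the signal is erased. Otherwise it shows $c$, and it also shows $\theta$ if $c\ge k$ or $\theta\in E$.

Counting actions gives $\ln N=O(K\ln T)=O(\ln^3T)$. Every term of the sum is nonnegative, except possibly the term $\theta'=\theta$, which is at least $-1$. The *idle* action, with $k=T+1$ and $E=\emptyset$, has loss zero. Hence its gap is at most $1$, and $S_1\le1$.

**Lemma 17.** $R_T\ge\sqrt{\kappa T}/128$.

*Proof.* Draw $\theta$ uniformly from $\Theta$, and let $\tau=\tau(\theta)$. The outcome in round $t$ is $(t,0)$ for $t<\tau$, and $(t,\theta)$ for $t\ge\tau$.

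The action that never queries and stakes $1$ on $\theta$ alone has loss $0$ before round $\tau$ and $-1$ from then on. So in round $t$ the learner's excess loss is at least
$$\mathbb I\{\text{round }t\text{ is a query}\}+\mathbb I\{t\ge\tau,\ \theta\notin E_t\}.$$

Couple the play with a *null run* on the outcomes $(t,0)$, using the same internal randomness and erasures. The null run is independent of $\theta$. Let $Q$ be its number of queries in the rounds $t\le T/2$. The expected number of these queries that are not erased is $\mathbb EQ/\kappa$.

Suppose $\mathbb EQ\ge\sqrt{\kappa T}/4$. With probability at least $1/2$ we have $\tau>T/2$, and then the two runs agree in these rounds. So the regret is at least $\sqrt{\kappa T}/8$.

Otherwise let $W=\lfloor\sqrt{\kappa T}/4\rfloor\in[1,T/4]$, and consider the window of rounds $\tau,\dots,\tau+W-1$.

- The window lies in $[1,T/2]$ with probability at least $1/4$.
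- It lies there and contains an unerased query of the null run with probability at most $W\,\mathbb EQ/(\kappa T)\le1/16$.
- The label $\theta$ appears in some list of the null run with probability at most $KT/|\Theta|=1/8$.

So with probability at least $1/16$, the two runs agree through the window and $\theta$ is not listed during it. The regret is at least $W/16\ge\sqrt{\kappa T}/128$. ∎

**Lemma 18.** $S_T=O(\kappa\ln^3T)$.

*Proof.* It suffices to treat $\kappa=1$. In general, repeat each action until its signal is not erased. Gaps are nonnegative and each action is repeated $\kappa$ times on average, so the bound is multiplied by $\kappa$.

Fix $x$. For a label $\theta$, let $w_\theta=\Pr[c\ge\tau(\theta)]$, and let $u_\theta\le w_\theta$ be the probability that $\theta$ occurs. Ignore labels with $w_\theta=0$, and put $d_\theta=3u_\theta/w_\theta-2\le1$.

A stake $v$ on $\theta$ has expected loss $w_\theta(v^2-2d_\theta v)\ge-w_\theta(d_\theta)_+^2$. Setting $v_\theta=0$ off the list, the gap of an action is therefore at most
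$$\Pr[c\ge k]+\sum_\theta w_\theta\big(v_\theta^2-2d_\theta v_\theta+(d_\theta)_+^2\big),\tag{9}$$
and every term is nonnegative.

*The strategy.* Split the rounds into $n$ interleaved groups according to $t\bmod n$. Set $k$ to one more than the largest earlier context in the current group, with $k=1$ in the group's first round. Add every label revealed by a query to the list.

For a listed $\theta$, each later round with $c\ge\tau(\theta)$ gives a Bernoulli sample with mean $u_\theta/w_\theta$. Estimate $d_\theta$ from the sample mean, round down to a multiple $d'$ of $1/T$, and stake $(d')_+$. Stake $0$ until there is a sample. For the moment we ignore the limit $|E|\le K$.

*Queries.* Let $Q$ be the total number of queries. Each query is a strict record within its group. After random tie-breaking, the record indicators of an i.i.d. sequence are independent with means $1,\frac12,\frac13,\dots$. Thus $\mathbb E2^Q\le(T+1)^n\le2^{n^2}$. This gives $\mathbb EQ\le n^2$ and $\Pr[Q>K]\le2^{-2n}\le T^{-2}$.

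*Listed labels.* For $v=(d')_+$ and any real $d$, we have $v^2-2dv+d_+^2\le(d'-d)^2$. After $l$ samples,
$$\mathbb E(d'-d_\theta)^2\le\frac9{2l}+\frac2{T^2}.$$
The factor $w_\theta$ in (9) is exactly the probability of receiving a new sample. So, conditionally on the past when $\theta$ is listed, its expected total contribution afterwards is at most
$$1+\sum_{l=1}^T\Big(\frac9{2l}+\frac2{T^2}\Big)=O(n).$$
At most $Q$ labels are listed, so together they contribute $O(n^3)$.

*Unlisted labels.* An unlisted label contributes only if it is *profitable*, meaning $u_\theta>2w_\theta/3$. It then contributes at most $w_\theta$ per round.

In each group, continued beyond $T$ if necessary, the first round with $c\ge\tau(\theta)$ is a query. It reveals a profitable $\theta$ with probability above $2/3$, independently across groups. All $n$ of these rounds have occurred after expected time at most $n^2/w_\theta$. So $\theta$ contributes at most $n^2+3^{-n}T\le n^2+1$ before it is listed.

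If $\theta\ne\theta'$ are profitable and $\tau(\theta)\le\tau(\theta')$, then
$$w_{\theta'}<\tfrac32u_{\theta'}\le\tfrac32(w_\theta-u_\theta)<\tfrac12w_\theta .$$
So at most $n$ profitable labels have $w_\theta\ge1/T$, and the values $w_\theta$ of the other profitable labels sum to at most $2/T$. Unlisted labels therefore contribute $O(n^3)$.

Finally, switch to the idle action for good if the list would exceed $K$. The terms of (9) are nonnegative, so this adds at most $T\Pr[Q>K]\le1$ to the bound. ∎

Lemmas 17 and 18 prove Theorem 5.

## 8. Discussion

For rates $\sqrt T$ and above, the difficulty of a partial-monitoring game is decided by a one-round testing problem, up to a logarithm of the number of actions. In this range an adversarial upper bound can be proved by analyzing stochastic opponents only. Conversely, every adversarial lower bound has a stochastic counterpart, possibly at a shorter horizon.

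Three questions remain open. First, the best factor in Theorem 2(a) lies between $\sqrt{\ln N}$ and $\ln N$, and we do not know its order.

Second, at horizons where $R_T$ is far below its envelope $\bar R_T$, our bounds match only up to a polynomial in $N$. Theorem 5 shows that the stochastic regret cannot match $R_T$ there within polylogarithmic factors. A sharper description would have to account for the order in which an adversary presents the outcomes.

Third, we have not given an efficient way to approximate $\rho$, although the algorithm runs without it.

## Appendix

*Proof of Lemma 3.* Let $\delta>\rho(T)$ and $D=34N^{5/2}\delta\sqrt{T/t}$. Fix $y$, and take $q$ from (4) with parameter $D$, so that $\Delta(q,y)\le D$. Put $B=B_t(q,y)$ and $V=V(B)$. It suffices to show $V\le D$. Suppose instead that $V>D$.

*Finding a kink.* For each action $a$, choose $x_a\in B$ with $\Delta(a,x_a)>V/2$. Let $a$ be optimal at the average of the $N+1$ points $y,x_1,\dots,x_N$. Write $x=x_a$, let $x'$ be the average of the other $N$ points, and put $x(\xi)=(1-\xi)x'+\xi x$.

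The function $F(\xi)=\Delta(a,x(\xi))$ is nonnegative, convex and piecewise linear, with fewer than $N$ kinks. It vanishes at $1/(N+1)$, and $F(1)>V/2$. So at some $\xi\in[1/(N+1),1)$ its slope jumps by an amount $\omega$ with
$$\omega(1-\xi)\ge V/(2N).$$

Put $\eta=3\delta/\omega$. Since $V>D\ge6N(N+1)\delta$,
$$\eta\le6N\delta(1-\xi)/V\le\xi(1-\xi).\tag{10}$$
Thus $w=x(\xi)$ and $w_\pm=x(\xi\pm\eta)$ belong to $\mathcal X$. Every $b\in\mathcal P$ satisfies
$$\Delta(b,w_+)+\Delta(b,w_-)\ge F(\xi+\eta)+F(\xi-\eta)-2F(\xi)\ge\omega\eta=3\delta.$$

Since $\rho(T)<\delta$, there is $q'$ with $\Delta(q',w)\le\delta$ and $V(B_T(q',w))\le\delta$. We will show that both $w_\pm$ lie in $B_T(q',w)$, which contradicts the last display.

*Comparing $q'$ with $q$.* Let $b^*$ attain $V(B)$. The affine function $u=\ell(q',\cdot)-\ell(b^*,\cdot)+V$ satisfies $u\ge\Delta(q',\cdot)\ge0$ on $B$, and $u(w)\le\delta+V\le2V$.

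The point $w$ is a mixture of points of $B$ in which $y$ has weight $(1-\xi)/N$. Hence
$$\Delta(q',y)\le u(y)\le Y:=\frac{2NV}{1-\xi}.$$
Since $Y\ge D$, (4) gives $q'_c\le\min\{1,Y/\Delta(c,y)\}\le(NY/D)\,q_c$ for every action $c$. Also $h_q(x,x')\le4/t$ by the triangle inequality. Therefore
$$h_{q'}(x,x')\le\frac{8N^2V}{(1-\xi)Dt}.\tag{11}$$

*Shrinking the segment.* For every action $c$, we have $P_{c,w}\ge\xi(1-\xi)(P_{c,x}+P_{c,x'})$. The quantity $h_c$ is at most half the $\chi^2$-divergence. Using $(v-v')^2\le2(v+v')(\sqrt v-\sqrt{v'})^2$, we get
$$h_c(w_\pm,w)\le\frac{\eta^2}2\sum_\sigma\frac{(P_{c,x}(\sigma)-P_{c,x'}(\sigma))^2}{P_{c,w}(\sigma)}\le\frac{2\eta^2}{\xi(1-\xi)}\,h_c(x,x').$$
Combining this with (10), (11) and $\xi\ge1/(2N)$ gives
$$h_{q'}(w_\pm,w)\le\frac{576N^4\delta^2}{\xi VDt}\le\frac{1152N^5\delta^2}{D^2t}<\frac1T .$$
This is the required contradiction. So $\rho(t)\le D$, and letting $\delta\downarrow\rho(T)$ proves the lemma. ∎
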